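\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\II}{\mathrm{II}}
\newcommand{\pM}{{\partial M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\title{Steklov eigenvalues under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

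\begin{document}

\begin{abstract}
We estimate all Steklov eigenvalues of a compact Riemannian $n$-manifold with convex boundary, assuming only a lower bound on its Ricci curvature. When the Ricci curvature is nonnegative, the diameter is $D$ and $n\ge3$, the ratio of $\sigma_k$ to the Weyl term $(k/|\pM|)^{1/(n-1)}$ lies between $c(n)|M|/D^n$ and $C(n)$ for every $k\ge1$. Under a negative Ricci bound we also determine the small eigenvalues, up to dimensional factors, by an explicit resistor network. No sectional curvature bound, normal injectivity radius or upper bound on the principal curvatures is involved. The main step is geometric: the part of the boundary inside a ball of radius $r$, below the curvature scale, has area at most $C(n)r^{n-1}$. For smooth manifolds, this removes the noncollapsing hypothesis from a theorem of Bru\`e, Naber and Semola.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
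\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $(M,g)$ is a smooth, compact and connected Riemannian manifold of dimension $n\ge2$ whose boundary is nonempty. We write $\nu$ for the outward unit normal and $\Delta=\dv\nabla$. A number $\sigma$ is a Steklov eigenvalue if the problem
\[
\begin{cases}
\Delta u=0&\text{in }M,\\
\partial_\nu u=\sigma u&\text{on }\pM
\end{cases}
\]
has a nonzero solution. Repeated according to multiplicity, these numbers form a sequence
\[
0=\sigma_0<\sigma_1\le\sigma_2\le\cdots\nearrow+\infty .
\]
By Weyl's law, $\sigma_k$ is asymptotic to a dimensional multiple of $(k/|\pM|)^{1/(n-1)}$. If $\pM$ has $b$ components, then $\sigma_1,\dots,\sigma_{b-1}$ are the \emph{low} eigenvalues. We refer to \cite{GP17,CGGS24} for surveys.

On a closed manifold, a lower Ricci bound, the diameter and the volume control every Laplace eigenvalue from both sides, by the work of Li and Yau \cite{LY80}, Gromov \cite[Appendix~C]{Gro99} and Buser \cite{Bus82}. This theory extends to the Neumann problem when the boundary is \emph{convex}, meaning that the second fundamental form $\II(X,Y)=\langle\nabla_X\nu,Y\rangle$ is nonnegative. Totally geodesic boundaries are included. Our goal is to establish the corresponding theory for the Steklov problem.

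\medskip

The available geometric lower bounds need further information. Under $\Ric\ge0$ and $\II\ge\kappa>0$, Escobar \cite{Esc97} proved that $\sigma_1\ge\kappa/2$. The bound $\sigma_1\ge\kappa$ holds in nonnegative sectional curvature \cite{XX24}, but not in nonnegative Ricci curvature \cite{SWW26,GH26}. These hypotheses force the boundary to be connected, and the estimates are empty when $\kappa=0$. Cheeger-type inequalities \cite{Jam15,HM20} hold in general, but leave isoperimetric constants to be estimated. The comparison with the boundary Laplacian in \cite{CGH20} is informative for $k\ge b$, and depends on the sectional curvature and the width of a boundary collar. For surfaces and for pinched negative curvature, see \cite{Per,HMP,BBHM}.

Recently, Chakradhar, Colbois and Hassannezhad \cite[Theorem 1.1]{CCH26} reached the low eigenvalues of a general manifold. They proved that
\begin{equation}\label{eq:CCH}
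\sigma_k\ge\frac1{4k\mathcal R_L}\min\{1,L^2\mu_k(\Omega)\}.
\end{equation}
Here $L$ is smaller than the normal injectivity radius, $\mathcal R_L$ is the resistance of the collar of width $L$, and $\mu_k(\Omega)$ is the $k$th positive Neumann eigenvalue of a subdomain containing this collar. Their estimate in terms of curvature \cite[Proposition 2.7]{CCH26} uses the normal injectivity radius and two-sided bounds on the sectional and principal curvatures.

Our first result shows that, for a convex boundary, none of these data is needed.

\begin{theorem}\label{thm:main}
Let $n\ge3$. There are constants $c,C>0$, depending only on $n$, with the following property. If $M$ has convex boundary, diameter $D$ and $\Ric\ge-(n-1)K$ with $K\ge0$, then for every $k\ge1$,
\[
c\,e^{-C\sqrt KD}\,\frac{|M|}{D^n}\left(\frac{k}{|\pM|}\right)^{\frac1{n-1}}
\le\sigma_k\le
C\sqrt K+C\left(\frac{k}{|\pM|}\right)^{\frac1{n-1}}.
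\]
\end{theorem}

In particular, when $\Ric\ge0$, the boundary area determines every eigenvalue up to a factor which depends only on the dimension and the volume ratio $|M|/D^n$. The exponent of $k$ is optimal on both sides by Weyl's law. The power of the volume ratio is also optimal, and the exponential factor is necessary; see Section~\ref{sec:examples}. The upper bound has the form asked for in \cite{GP17}. Unlike the bound of \cite{CEG11}, which concerns a different class of manifolds, it has the Weyl exponent and contains no isoperimetric ratio.

When the diameter is large, the small eigenvalues reflect how the parts of the boundary are connected through the interior. We give two results for this regime. Theorem~\ref{thm:neumann} is a version of \eqref{eq:CCH} without the factor $1/k$ and without any hypothesis on the normal injectivity radius. It is shown in \cite[Theorem 3.9]{CCH26} that Neumann eigenvalues of subdomains do not give a matching upper bound. Theorem~\ref{thm:network} gives matching upper and lower bounds, in terms of a resistor network built from volumes and boundary areas at unit scale.

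\medskip

All these results rest on the following estimate, in which balls are taken in the intrinsic distance of $M$.

\begin{theorem}\label{thm:area}
Let $n\ge2$. If $M$ has convex boundary and $\Ric\ge-(n-1)K$ with $K\ge0$, then
\[
|\pM\cap B(x,r)|\le C(n)\,r^{n-1}
\]
for every $x\in M$ and every $r>0$ such that $Kr^2\le1$.
\end{theorem}

Under a lower bound on the sectional curvature, estimates of this kind belong to Alexandrov geometry; see \cite{Pet07}. Under a lower Ricci bound, Bru\`e, Naber and Semola \cite{BNS22} proved such an estimate, in the wider setting of noncollapsed RCD spaces, with a constant that also depends on a lower bound for the volume of the ball. To our knowledge, the estimate with a purely dimensional constant is new. This uniformity is responsible for the optimal power of the volume in Theorem~\ref{thm:main}, and for the absence of the volume from its upper bound. It also gives the boundary area bounds conjectured by Wang \cite{Wan21}, up to a dimensional factor (Corollary~\ref{cor:wang}).

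\begin{remark}
Convexity is not assumed in \eqref{eq:CCH}, so our results do not contain that inequality. Convexity cannot be weakened to mean convexity in either theorem above (Example~\ref{ex:convexity}). We do not determine the best dimensional constants. For collapsed manifolds, the two sides of Theorem~\ref{thm:main} are far apart.
\end{remark}

The proof of Theorem~\ref{thm:area} uses no regularity theory for limit spaces. Work in a unit ball $B$, and think of $h=|B|/|\pM\cap B|$ as its thickness. We must show that $|B|\le Ch$. First, a weighted form of Reilly's formula \cite{Rei77} and Hardy's inequality show that the logarithmic mean of the distance to the boundary is at most $Ch$. Second, we follow the entropy of the Neumann heat kernel from time $h^2$ to time $1$. Each of the $n$ directions contributes at most about $1/(2t)$ to its growth. The direction pointing away from the boundary contributes only a bounded amount in total, because of the Neumann condition. Volumes therefore grow by at most $Ch^{1-n}$ between the scales $h$ and $1$, which gives $|B|\le Ch^n h^{1-n}$.

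Studying the entropy as a function of the base point, and bounding the Fisher information one direction at a time, are ideas taken from Hein and Naber \cite{HN14} and Bamler \cite{Bam20}. The passage from a trace inequality to a comparison with Neumann eigenvalues follows \cite{HS20,CCH26}.

\medskip

Section~\ref{sec: general} contains the statements that need no diameter bound, and Section~\ref{sec:diam} gives consequences for bounded diameter and nonnegative Ricci curvature. Section~\ref{sec:examples} discusses sharpness. We prove Theorem~\ref{thm:area} in Section~\ref{sec:area} and the eigenvalue estimates in Section~\ref{sec:proofs}. The standard comparison estimates (A1)--(A5) that we use are stated in the appendix.

\section{Statements of the Results---General Setting}\label{sec: general}

\paragraph{\textbf{Notation.}}
The letters $c$ and $C$ stand for positive constants which may change from line to line and, unless we say otherwise, depend only on $n$. Balls are open. We set
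\[
d=\dist(\cdot,\pM),\qquad \cC_r=\{d\le r\},\qquad V(x)=|B(x,1)|,\qquad v=\inf_{x\in\pM}V(x).
\]
The set $\cC_r$ need not be a collar, and may be all of $M$. After rescaling, our hypotheses read
\begin{equation}\label{H}\tag{H}
\Ric\ge-(n-1),\qquad \II\ge0.
\end{equation}

\begin{theorem}\label{thm:neumann}
Assume \eqref{H}. For every connected Lipschitz subdomain $\Omega\subset M$ containing $\cC_2$,
\[
\sigma_k\ge c\,v\min\left\{\mu_k(\Omega),\sqrt{\mu_k(\Omega)}\right\},\qquad k\ge1.
\]
\end{theorem}

Thus the reciprocal of the volume of unit balls takes over the role of the resistance in \eqref{eq:CCH}. To obtain a matching upper bound, we keep track of where the boundary lies.

\begin{definition}\label{def:network}
Let $\{x_i\}$ be a maximal $1$-separated subset of $M$, and partition $M$ into Borel sets $E_i\subset B(x_i,1)$. Write $i\sim j$ if $\dist(x_i,x_j)<3$. For a real vector $a=(a_i)$, put
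\[
\cE(a)=\sum_i\sum_{j\sim i}V(x_i)(a_i-a_j)^2,\qquad \|a\|^2=\sum_i|\pM\cap E_i|\,a_i^2 .
\]
The \emph{network eigenvalues} are
\[
\hat\sigma_k=\inf_W\ \max_{a\in W\setminus\{0\}}\frac{\cE(a)}{\|a\|^2},
\]
where $W$ ranges over the $(k+1)$-dimensional subspaces on which $\|\cdot\|$ is a norm. If there is no such subspace, then $\hat\sigma_k=\infty$.
\end{definition}

\begin{theorem}\label{thm:network}
Assume \eqref{H}. Then
\[
c\min\{\hat\sigma_k,v\}\le\min\{\sigma_k,v\}\le C\min\{\hat\sigma_k,v\},\qquad k\ge1 .
\]
\end{theorem}

The constants are independent of $k$, of the diameter and of the number of boundary components. Discretisation of the Steklov problem was introduced by Colbois, Girouard and Raveendran \cite{CGR18}, under a lower bound on the injectivity radius and for a metric which is a product near the boundary.

Both theorems follow from a trace inequality. Let $f_r(x)$ denote the mean value of $f$ on $B(x,r)$.

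\begin{proposition}\label{prop:trace}
Assume \eqref{H}. For every Lipschitz function $f$ on $M$ and every $r\in(0,1]$,
\begin{align}
\int_\pM V\,(f-f_r)^2&\le Cr\int_{\cC_2}|\nabla f|^2,\label{eq:trace1}\\
\int_\pM V f^2&\le C\int_{\cC_2}\left(r|\nabla f|^2+r^{-1}f^2\right).\label{eq:trace2}
\end{align}
\end{proposition}

\section{Bounded Diameter and Nonnegative Ricci Curvature}\label{sec:diam}

Suppose that $\pM$ is convex and $\Ric\ge-(n-1)K$. To prove a scale-invariant statement we may normalise the metric so that $\min\{D,K^{-1/2}\}=1$. Then \eqref{H} holds, and either $D=1$ or $K=1$. By (A1), (A2) and Theorem~\ref{thm:area}, this normalisation gives
\begin{equation}\label{eq:normalised}
\begin{gathered}
1\le D\le1+\sqrt KD,\qquad v\ge c\,e^{-CD}\frac{|M|}{D^n},\\
\mu_1(M)\ge c\,e^{-CD},\qquad |\pM|\le Ce^{CD}.
\end{gathered}
\end{equation}
Taking $\Omega=M$ in Theorem~\ref{thm:neumann}, we obtain the Steklov counterpart of the Li--Yau spectral gap estimate. It holds for surfaces as well.

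\begin{corollary}\label{cor:gap}
Let $n\ge2$. If $M$ has convex boundary, diameter $D$ and $\Ric\ge-(n-1)K$ with $K\ge0$, then
\[
\sigma_1\ge c\,e^{-C\sqrt KD}\,\frac{|M|}{D^{n+1}}.
\]
\end{corollary}

In the two situations of the next corollary, Wang \cite{Wan21} conjectured that $|\pM|\le|\mathbb S^{n-1}|$.

\begin{corollary}\label{cor:wang}
Let $n\ge3$. Suppose that either $\Ric\ge n-1$ and $\II\ge0$, or $\Ric\ge0$ and $\II\ge1$. Then $|\pM|\le C(n)$.
\end{corollary}

\begin{proof}
In the first case $D\le\pi$ by Myers' theorem, and we apply Theorem~\ref{thm:area} with $K=0$. In the second case, Escobar's inequality \cite{Esc97} and Theorem~\ref{thm:main} give $\frac12\le\sigma_1\le C|\pM|^{-1/(n-1)}$.
\end{proof}

\section{Sharpness via Families of Examples}\label{sec:examples}

\begin{example}[The power of the volume]
Let $M\subset\RR^n$ be the solid ellipsoid with semi-axes $1,\dots,1,\epsilon$, where $\epsilon\le1$. Then $D=2$, $c\le|\pM|\le C$, and $|M|$ is proportional to $\epsilon$. The test function $x_1$ gives $\sigma_1\le C\epsilon$. Hence $|M|/D^n$ cannot be replaced by a smaller power of itself in Theorem~\ref{thm:main} or in Corollary~\ref{cor:gap}.
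\end{example}

\begin{example}[The exponential factor]
For $T\ge1$, equip $M=[-T,T]\times(\RR/\mathbb Z)^{n-1}$ with the metric
\[
dt^2+\left(\frac{\cosh t}{\cosh T}\right)^2g_{\mathrm{flat}}.
\]
The sectional curvatures lie in $[-1,0]$, and the two boundary components are convex. Moreover $|\pM|=2$, $|M|\ge c$ and $2T\le D\le2T+\sqrt n$. The test function $\max\{-1,\min\{t,1\}\}$ gives $\sigma_1\le Ce^{-(n-1)T}$. Thus a low eigenvalue can be exponentially small in the diameter.
\end{example}

\begin{example}[Convexity]\label{ex:convexity}
Let $P\subset\RR^3$ be one of the two closed, connected, $\mathbb Z^3$-periodic regions bounded by the Schwarz P minimal surface, and let $M_j=(j^{-1}P)/\mathbb Z^3$ for $j\in\mathbb N$. These manifolds are flat and have minimal boundary, volume $\frac12$ and uniformly bounded diameter. The area $|\partial M_j|$ is proportional to $j$. The normalised boundary measure converges weakly to Lebesgue measure on the torus, so the test function $\sin2\pi x_1$ gives $\sigma_1\le C/j$. Therefore Theorem~\ref{thm:area} and the lower bound of Theorem~\ref{thm:main} both fail for mean convex boundaries.

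A negative lower bound on $\II$ does not suffice for a spectral gap either. Consider planar domains, symmetric in $x$, which coincide with $\{|y|\le\epsilon+x^2\}$ for $|x|\le1$ and are closed up at both ends with uniformly bounded curvature and length. Their area is bounded below, but the test function $\max\{-1,\min\{x/\sqrt\epsilon,1\}\}$ gives $\sigma_1\le C\sqrt\epsilon$.
\end{example}

\section{Proof of the Boundary Area Estimate}\label{sec:area}

We assume \eqref{H} throughout this section. Integrals without a specified domain are taken over $M$. We begin with Hardy's inequality along the normal geodesics.

\begin{lemma}\label{lem:hardy}
Let $X$ be a Lipschitz vector field and $\alpha$ a Lipschitz function on $M$ such that $\langle X,\nu\rangle=\alpha$ on $\pM$. Then
\[
\int_{\cC_1}\frac{(\langle X,\nabla d\rangle+\alpha)^2}{d^2}\le C\int\left(|\nabla X|^2+|\nabla\alpha|^2\right).
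\]
\end{lemma}

\begin{proof}
If $q(0)=0$, the classical Hardy inequality gives $\int_0^a q^2s^{-2}\,ds\le4\int_0^a(q')^2\,ds$ for every $a>0$. A nonincreasing weight is a superposition of indicator functions of intervals $[0,a]$, so the inequality persists with any such weight. By (A5), it applies to the weight $e^{-(n-1)s}\varphi(z,s)$. Hence, with $l=\min\{1,\tau(z)\}$,
\[
\int_0^l\frac{q^2}{s^2}\,\varphi(z,s)\,ds\le4e^{n-1}\int_0^l(q')^2\varphi(z,s)\,ds .
\]
Along the inward normal geodesic $\gamma_z$, take $q=\langle X,\gamma_z'\rangle+\alpha$. Then $q(0)=0$ and $|q'|\le|\nabla X|+|\nabla\alpha|$. Since $\gamma_z'=\nabla d$ before the cut point, integration over $z\in\pM$ finishes the proof.
\end{proof}

\subsection{Thin regions have small volume}

\begin{proposition}\label{prop:entropy}
Let $A\ge1$ and $0<h\le1$. Let $w$ be a Lipschitz function such that
\[
\int w^2=1,\qquad\int|\nabla w|^2\le A,\qquad\int w^2\log\left(1+\frac dh\right)\le A .
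\]
Then
\[
\int w^2\log V\le\log h+C(n,A).
\]
\end{proposition}

\begin{proof}
In this proof, constants may depend on $A$. Let $p(x,y,t)$ be the Neumann heat kernel and $\ell=\log p$. All spatial derivatives act on the variable $x$. Define the following functions of $(x,t)$:
\begin{gather*}
S=-\int\ell\,p\,dy,\qquad I=\int|\nabla\ell|^2p\,dy,\qquad I_d=\int\langle\nabla\ell,\nabla d\rangle^2p\,dy,\\
J=\int|\nabla^2\ell|^2p\,dy,\qquad R=\int|\nabla\ell|^4p\,dy .
\end{gather*}
Applying (A4) in an orthonormal frame containing $\nabla d$, we have, for almost every $x$ and all $t\le2$,
\begin{equation}\label{eq:fisher}
I_d\le I\le\frac Ct,\qquad I\le\frac{n-1}{2t}+C+I_d .
\end{equation}

\emph{Step 1: second derivatives.} For fixed $y$, the vector field $w^2p|\nabla\ell|^2\nabla\ell$ is tangent to $\pM$, so its divergence integrates to zero. This gives
\[
\int w^2p|\nabla\ell|^4=-\int w^2p\left(|\nabla\ell|^2\Delta\ell+2\nabla^2\ell(\nabla\ell,\nabla\ell)\right)-2\int wp|\nabla\ell|^2\langle\nabla w,\nabla\ell\rangle .
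\]
Integrating in $y$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:quartic}
\int w^2R\le C\int w^2J+C\int|\nabla w|^2I\le C\int w^2J+\frac Ct .
\end{equation}
Bochner's formula and the Neumann condition give
\begin{align*}
(\partial_t-\Delta)\left(p|\nabla\ell|^2\right)&=-2p\left(|\nabla^2\ell|^2+\Ric(\nabla\ell,\nabla\ell)\right),\\
\partial_\nu\left(p|\nabla\ell|^2\right)&=-2p\,\II(\nabla\ell,\nabla\ell)\le0 .
\end{align*}
Also $|\nabla I|\le(2\sqrt J+\sqrt R)\sqrt I$. By \eqref{eq:fisher}, \eqref{eq:quartic} and Young's inequality, for $t\le2$,
\[
\frac{d}{dt}\int w^2I\le-2\int w^2J+2(n-1)\int w^2I+2\int|w||\nabla w||\nabla I|\le-\int w^2J+\frac Ct .
\]
Since $0\le\int w^2I\le C/t$, it follows that
\begin{equation}\label{eq:J}
\int_T^{2T}\!\!\int w^2J\,dt\le\frac CT,\qquad 0<T\le1 .
\end{equation}

\emph{Step 2: the normal direction.} For fixed $y$, apply Lemma~\ref{lem:hardy} to $X=w\sqrt p\,\nabla\ell$ and $\alpha=0$, and then integrate in $y$. We find that
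\[
Y(t):=\int_{\cC_1}\frac{w^2I_d}{d^2}\le C\int w^2(J+R)+C\int|\nabla w|^2I .
\]
By \eqref{eq:quartic} and \eqref{eq:J}, we have $\int_T^{2T}Y\,dt\le C/T$ for $T\le1$.

For $t\in[h^2,1]$, put $s(t)=h^{1/2}t^{1/4}\le1$. Summing over the dyadic intervals with $T=2^jh^2\le1$ gives
\[
\int_{h^2}^1\int_{\{d\le s(t)\}}w^2I_d\,dt\le\int_{h^2}^1h\sqrt t\,Y(t)\,dt\le C\sum_{j\ge0}2^{-j/2}\le C .
\]
On the complementary set we use $I_d\le C/t$. The condition $d>s(t)$ is equivalent to $t<d^4/h^2$, so by Fubini's theorem
\[
\int_{h^2}^1\int_{\{d>s(t)\}}w^2I_d\,dt\le C\int_{\{d>h\}}w^2\log\frac{d^4}{h^4}\le C .
\]
Altogether,
\begin{equation}\label{eq:normal}
\int_{h^2}^1\int w^2I_d\,dt\le C .
\end{equation}

\emph{Step 3: the entropy.} Put $\beta(x,t)=\log|B(x,\sqrt t)|$. For $t\le1$, the Gaussian bounds (A3) give $|\ell+\beta|\le C(1+\dist(x,y)^2/t)$. Summing over annuli of width $\sqrt t$ and using (A1) and (A3), we deduce that
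\[
\int(\ell+\beta)^2p\,dy\le C .
\]
Since $\int p\,dy=1$ and $\int\nabla p\,dy=0$, we have
\[
S-\beta=-\int(\ell+\beta)\,p\,dy,\qquad \nabla S=-\int(\ell+\beta)\,\nabla\ell\;p\,dy .
\]
Therefore
\begin{equation}\label{eq:S}
|S-\beta|\le C,\qquad|\nabla S|\le C\sqrt I\le Ct^{-1/2}.
\end{equation}
Direct differentiation gives $\partial_tS=\Delta S+I$ and $\partial_\nu S=0$. By \eqref{eq:fisher} and \eqref{eq:S},
\[
\frac d{dt}\int w^2S=\int w^2I-2\int w\langle\nabla w,\nabla S\rangle\le\frac{n-1}{2t}+\frac C{\sqrt t}+\int w^2I_d .
\]
We integrate over $[h^2,1]$ and use \eqref{eq:normal} and \eqref{eq:S}:
\[
\int w^2\log V\le\int w^2\log|B(\cdot,h)|+(n-1)\log\frac1h+C .
\]
Finally, $|B(x,h)|\le Ch^n$ by (A1).
\end{proof}

\subsection{A large boundary forces thinness}

We construct the weight $w$ from a potential of the boundary measure. By (A1), we can fix $\lambda=\lambda(n)\ge2$ so large that, for all $y\in M$ and $R\ge1$, the ball $B(y,R)$ can be covered by unit balls $B(z_i,1)$ with
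\begin{equation}\label{eq:lambda}
\sum_i\left(\frac{V(y)}{V(z_i)}+\frac{V(z_i)}{V(y)}\right)\le Ce^{\lambda R}.
\end{equation}
Put $\Lambda=\lambda^2+1$, and let $\psi$ be the solution of
\[
\Delta\psi=\Lambda\psi\quad\text{in }M,\qquad\partial_\nu\psi=1\quad\text{on }\pM .
\]
It is smooth, and it is positive by the maximum principle. In the next two lemmas, $\eta$ is any positive Lipschitz function with $|\nabla\eta|\le\lambda\eta$.

\begin{lemma}\label{lem:reilly}
We have
\[
\int\eta^2\left(|\nabla\psi|^2+|\nabla^2\psi|^2\right)\le C\int\eta^2\psi^2 .
\]
\end{lemma}

\begin{proof}
Put $A_j=\int\eta^2|\nabla^j\psi|^2$ for $j=0,1,2$. The vector field $Z=\nabla_{\nabla\psi}\nabla\psi-(\Delta\psi)\nabla\psi$ satisfies
\[
\dv Z=|\nabla^2\psi|^2+\Ric(\nabla\psi,\nabla\psi)-\Lambda^2\psi^2 .
\]
Let $\nabla_\partial$ and $\Delta_\partial$ be the gradient and the Laplacian of $\pM$. Since $\partial_\nu\psi$ is the constant $1$, on the boundary we have
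\[
\nabla^2\psi(\nabla_\partial\psi,\nu)=-\II(\nabla_\partial\psi,\nabla_\partial\psi),\qquad
\Delta\psi=\nabla^2\psi(\nu,\nu)+\Delta_\partial\psi+\tr\II .
\]
Convexity gives $\langle Z,\nu\rangle\le-\Delta_\partial\psi$. Integrating by parts on $\pM$, we get
\[
\int_\pM\eta^2\langle Z,\nu\rangle\le2\lambda\int_\pM\eta^2|\nabla\psi| .
\]
The boundary condition converts the last integral into an interior one:
\[
\int_\pM\eta^2|\nabla\psi|=\int\dv\left(\eta^2|\nabla\psi|\nabla\psi\right)\le\int\eta^2\left(2\lambda|\nabla\psi|+|\nabla^2\psi|+\Lambda\psi\right)|\nabla\psi| .
\]
The divergence theorem for $\eta^2Z$ now yields $A_2\le C(A_0+A_1+\sqrt{A_1A_2})$, and hence
\begin{equation}\label{eq:A2}
A_2\le C(A_0+A_1).
\end{equation}

To bound $A_1$, let $Q=\int\eta^2|\nabla\psi|^4\psi^{-2}$. The vector field $\eta^2\psi^{-1}|\nabla\psi|^2\nabla\psi$ has nonnegative flux through $\pM$. Expanding its divergence, we obtain
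\[
Q\le2\lambda\sqrt{QA_1}+2\sqrt{QA_2}+\Lambda A_1 .
\]
Thus $Q\le C(A_1+A_2)\le C(A_0+A_1)$. By the Cauchy--Schwarz inequality,
\[
A_1^2\le A_0Q\le CA_0(A_0+A_1).
\]
It follows that $A_1\le CA_0$, and \eqref{eq:A2} completes the proof.
\end{proof}

\begin{lemma}\label{lem:thin}
Put $m=\int\eta^2\psi^2$, and define $h>0$ by $h^2=m^{-1}\int\eta^2$. If $h\le1$, then
\[
\int\eta^2\psi^2\log\left(1+\frac dh\right)\le Cm .
\]
\end{lemma}

\begin{proof}
Let $G=\log(1+d/h)$. The Lipschitz vector field $\eta^2G\psi\nabla\psi$ vanishes on $\pM$, so
\[
\int G\left(\eta^2|\nabla\psi|^2+2\eta\psi\langle\nabla\eta,\nabla\psi\rangle+\Lambda\eta^2\psi^2\right)=-\int\eta^2\psi\,\frac{\langle\nabla\psi,\nabla d\rangle}{d+h}.
\]
Since $\Lambda=\lambda^2+1$, the expression in parentheses is at least $\eta^2\psi^2$. By the Cauchy--Schwarz inequality, it is enough to prove that
\begin{equation}\label{eq:enough}
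\int\eta^2\frac{\langle\nabla\psi,\nabla d\rangle^2}{(d+h)^2}\le Cm .
\end{equation}
The integral over $\{d>1\}$ is at most $Cm$ by Lemma~\ref{lem:reilly}. The integral over $\cC_1$ is at most
\[
\frac2{h^2}\int\eta^2+2\int_{\cC_1}\frac{\eta^2(\langle\nabla\psi,\nabla d\rangle+1)^2}{d^2}.
\]
The first term equals $2m$. For the second, we apply Lemma~\ref{lem:hardy} with $X=\eta\nabla\psi$ and $\alpha=\eta$, and then Lemma~\ref{lem:reilly}. This bounds it by
\[
C\int\eta^2\left(|\nabla^2\psi|^2+|\nabla\psi|^2+1\right)\le C(m+h^2m)\le Cm ,
\]
which proves \eqref{eq:enough}.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:area}}]
After rescaling, we may assume that $r=1$ and that \eqref{H} holds. Define
\[
a(y)=V(y)\int_{B(y,1)}\psi^2,\qquad a_*=\sup_{y\in M}a(y)\in(0,\infty),
\]
and put $\rho_y=\dist(y,\cdot)$ and $\eta_y=e^{-\lambda\rho_y}$. By \eqref{eq:lambda}, for $R\ge1$,
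\[
\int_{B(y,R)}\psi^2\le Ce^{\lambda R}\frac{a_*}{V(y)},\qquad|B(y,R)|\le Ce^{\lambda R}V(y).
\]
Summing over annuli of unit width, we obtain for every $y\in M$
\begin{equation}\label{eq:tails}
\int(1+\rho_y)\,\eta_y^2\psi^2\le\frac{Ca_*}{V(y)},\qquad\int\eta_y^2\le CV(y).
\end{equation}
By the divergence theorem, the Cauchy--Schwarz inequality, Lemma~\ref{lem:reilly} and \eqref{eq:tails},
\[
e^{-2\lambda}|\pM\cap B(y,1)|\le\int_\pM\eta_y^2=\int\dv(\eta_y^2\nabla\psi)\le\int\eta_y^2\left(\Lambda\psi+2\lambda|\nabla\psi|\right)\le C\sqrt{a_*}.
\]
It remains to show that $a_*\le C$.

Choose $x$ with $a(x)\ge a_*/2$. Let $\eta=\eta_x$, and let $m$ and $h$ be as in Lemma~\ref{lem:thin}. Then
\begin{equation}\label{eq:m}
m\ge\frac{e^{-2\lambda}a_*}{2V(x)},\qquad\text{and hence}\qquad h^2\le\frac{CV(x)^2}{a_*}.
\end{equation}
So it suffices to prove that $V(x)\le Ch$. If $h>1$, this follows from (A1). If $h\le1$, put $w=\eta\psi/\sqrt m$. By Lemmas~\ref{lem:reilly} and~\ref{lem:thin}, $w$ satisfies the hypotheses of Proposition~\ref{prop:entropy} with $A=A(n)$. Moreover, $\int w^2\rho_x\le C$ by \eqref{eq:tails} and \eqref{eq:m}, and $\log V(x)\le\log V+C(1+\rho_x)$ on $M$ by (A1). We conclude that
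\[
\log V(x)\le\int w^2\log V+C\le\log h+C .\qedhere
\]
\end{proof}

\section{Proof of the Eigenvalue Estimates}\label{sec:proofs}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:trace}}]
By (A1) and (A2), for $x\in M$ and $r\le1$,
\begin{equation}\label{eq:telescope}
|f_{r/2}(x)-f_r(x)|^2\le\frac1{|B(x,r/2)|}\int_{B(x,r)}|f-f_r(x)|^2\le\frac{Cr^{2-n}}{V(x)}\int_{B(x,2r)}|\nabla f|^2 .
\end{equation}
Theorem~\ref{thm:area} and the covering property in (A1) give $|\pM\cap B(y,2r)|\le Cr^{n-1}$ for every $y\in M$. We multiply \eqref{eq:telescope} by $V(x)$, integrate over $\pM$ and use Fubini's theorem:
\[
\int_\pM V\,(f_{r/2}-f_r)^2\le Cr\int_{\cC_2}|\nabla f|^2 .
\]
Since $f_{2^{-j}r}\to f$ uniformly, \eqref{eq:trace1} follows from the triangle inequality in $L^2$ and the convergence of $\sum_j2^{-j/2}$. Similarly, the bound $V(x)f_r(x)^2\le Cr^{-n}\int_{B(x,r)}f^2$ gives
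\[
\int_\pM Vf_r^2\le Cr^{-1}\int_{\cC_2}f^2 .
\]
Together with \eqref{eq:trace1}, this proves \eqref{eq:trace2}.
\end{proof}

From now on, $U_k$ denotes the span of Steklov eigenfunctions associated with $\sigma_0,\dots,\sigma_k$. Every $f\in U_k$ satisfies $\int_M|\nabla f|^2\le\sigma_k\int_\pM f^2$.

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:neumann}}]
Write $\mu=\mu_k(\Omega)$. Choose a nonzero $f\in U_k$ which is orthogonal in $L^2(\Omega)$ to the first $k$ Neumann eigenfunctions of $\Omega$, the constant included. Then $\mu\int_\Omega f^2\le\int_\Omega|\nabla f|^2$, and \eqref{eq:trace2} gives
\[
v\int_\pM f^2\le C\left(r+\frac1{r\mu}\right)\int_\Omega|\nabla f|^2\le C\left(r+\frac1{r\mu}\right)\sigma_k\int_\pM f^2 .
\]
Take $r=\min\{1,\mu^{-1/2}\}$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:network}}]
For a vector $a$, let $\tilde a$ be the function equal to $a_i$ on $E_i$, so that $\|a\|^2=\int_\pM\tilde a^2$. By (A1), each index has a bounded number of neighbours, and the balls $B(x_i,8)$ have bounded overlap. If $E_i$ meets $\pM$, then $V(x_i)\ge cv$. By Theorem~\ref{thm:area}, $|\pM\cap E_i|\le C$.

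Given a Lipschitz function $f$, put $a_i=f_1(x_i)$. For $x\in B(x_i,3)$, the Poincar\'e inequality on $B(x_i,4)$ gives
\[
V(x_i)\,|f_1(x)-a_i|^2\le C\int_{B(x_i,8)}|\nabla f|^2 .
\]
We apply this with $x=x_j$ for $j\sim i$, and with $x\in\pM\cap E_i$. Together with \eqref{eq:trace1}, this yields
\begin{equation}\label{eq:down}
\cE(a)\le C\int_M|\nabla f|^2,\qquad\int_\pM(f-\tilde a)^2\le\frac Cv\int_M|\nabla f|^2 .
\end{equation}

Conversely, given $a$, put $\zeta_j=(2-\dist(x_j,\cdot))_+$ and $f=\sum_ja_j\zeta_j/\sum_j\zeta_j$. The denominator is at least $1$, so on $B(x_i,1)$ we have
\[
|f-a_i|^2+|\nabla f|^2\le C\sum_{j\sim i}(a_i-a_j)^2 .
\]
Hence
\begin{equation}\label{eq:up}
\int_M|\nabla f|^2\le C\cE(a),\qquad\int_\pM(f-\tilde a)^2\le\frac Cv\,\cE(a).
\end{equation}

Let $C_1\ge1$ be a constant which works in both \eqref{eq:down} and \eqref{eq:up}, and suppose that $\sigma_k\le v/(8C_1)$. By \eqref{eq:down}, $\|a\|\ge\frac12\|f\|_{L^2(\pM)}$ for every $f\in U_k$. The image of $U_k$ is therefore admissible in Definition~\ref{def:network}, and $\hat\sigma_k\le4C_1\sigma_k$. In the same way, applying \eqref{eq:up} to an almost optimal subspace $W$ shows that $\hat\sigma_k\le v/(8C_1)$ implies $\sigma_k\le4C_1\hat\sigma_k$. These two implications prove the theorem.
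\end{proof}

For the lower bound in Theorem~\ref{thm:main}, we split the trace operator into a part of small norm and a Hilbert--Schmidt part, in the manner of Cwikel \cite{Cwi77}. For the upper bound, we use well-separated sets of comparable area, as in Colbois and Maerten \cite{CM08}.

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:main}}]
Both inequalities are scale invariant. In each part we first normalise the metric, and then set $\delta=(|\pM|/k)^{1/(n-1)}$.

\emph{The lower bound.} Normalise as in Section~\ref{sec:diam}, so that \eqref{eq:normalised} holds. Let $\bar f$ be the mean of $f$ over $M$. For $x\in\pM$,
\[
|f_1(x)-\bar f|^2\le\frac1v\int_M(f-\bar f)^2\le\frac{Ce^{CD}}v\int_M|\nabla f|^2 .
\]
Let $r=2^{-j}$ for an integer $j\ge0$. We add up the square roots of \eqref{eq:telescope} over the dyadic radii in $(r,1]$. Since $n\ge3$, the sum is geometric and is dominated by the smallest radius. Thus
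\begin{equation}\label{eq:functional}
|f_r(x)-\bar f|^2\le\frac{Ce^{CD}r^{2-n}}v\int_M|\nabla f|^2 .
\end{equation}

Let $u_1,\dots,u_k$ be eigenfunctions for $\sigma_1,\dots,\sigma_k$ which are orthonormal for the Dirichlet integral. The map $f\mapsto f_r(x)-\bar f$ is linear, so \eqref{eq:functional} and Bessel's inequality give
\[
\sum_{i=1}^k|(u_i)_r(x)-\bar u_i|^2\le\frac{Ce^{CD}r^{2-n}}v .
\]
Each $u_i$ has mean zero on $\pM$, and $\int_\pM u_i^2=1/\sigma_i$. Combining the last estimate with \eqref{eq:trace1}, we obtain
\[
\frac k{\sigma_k}\le\sum_{i=1}^k\int_\pM(u_i-\bar u_i)^2\le\frac{Ce^{CD}}v\left(kr+|\pM|\,r^{2-n}\right)
=\frac{Ce^{CD}k}{v}\left(r+\delta^{n-1}r^{2-n}\right).
\]
If $\delta\le1$, choose $r\in(\delta/2,\delta]$. If $\delta>1$, choose $r=1$ and use $\delta^{n-1}\le|\pM|\le Ce^{CD}$. In both cases $\sigma_k\ge ce^{-CD}v/\delta$. The lower bound now follows from the first two inequalities in \eqref{eq:normalised}.

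\emph{The upper bound.} It is enough to treat $K>0$, since we can then let $K\to0$. Normalise so that $K=1$. Let $r=\epsilon\min\{1,\delta\}$, where $\epsilon=\epsilon(n)\le1$ will be chosen below. Take a maximal $r$-separated subset $\{z_j\}$ of $\pM$, for the distance of $M$, and partition $\pM$ into Borel sets $F_j\subset B(z_j,r)$.

By (A1), the indices can be coloured with $N=N(n)$ colours so that distinct points of the same colour are at distance at least $5r$. The corresponding sets $F_j$ are then at distance at least $3r$. For one of the colours, their total area is at least
\[
\frac{|\pM|}{N}=4(k+1)\alpha,\qquad\text{where }\ \alpha=\frac{|\pM|}{4N(k+1)}\ge\frac{\delta^{n-1}}{8N}.
\]
By Theorem~\ref{thm:area}, $|F_j|\le Cr^{n-1}\le\alpha$ if $\epsilon$ is small enough. Adding sets of this colour one at a time, we form $2(k+1)$ disjoint unions $\Gamma_i$, each with area in $[\alpha,2\alpha]$.

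The functions $f_i=(1-\dist(\cdot,\Gamma_i)/r)_+$ have disjoint supports contained in $\cC_r$, and $|\cC_r|\le e^{n-1}r|\pM|$ by (A5). At least $k+1$ of these supports therefore have volume at most $e^{n-1}r|\pM|/(k+1)$. For each of the corresponding functions,
\[
\frac{\int_M|\nabla f_i|^2}{\int_\pM f_i^2}\le\frac{e^{n-1}|\pM|}{(k+1)\,r\alpha}=\frac{4Ne^{n-1}}r .
\]
The min--max principle gives $\sigma_k\le C/r\le C(1+\delta^{-1})$.
\end{proof}

\appendix
\section{Comparison Estimates for Manifolds with Convex Boundary}

Assume \eqref{H}. The interior of $M$ is then geodesically convex, and $M$, with its intrinsic distance and its volume measure, is an $\mathrm{RCD}(-(n-1),n)$ space; see \cite{Han20}. The following standard estimates hold, with constants that depend only on $n$. None of them requires a lower bound on the volume.

\medskip
\noindent\textbf{(A1) Volume comparison.} By the Bishop--Gromov inequality, for $x,y\in M$ and $0<r\le1\le R$,
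\begin{gather*}
c\,r^nV(x)\le|B(x,r)|\le Cr^n,\qquad|B(x,Rr)|\le Ce^{CR}|B(x,r)|,\\
V(x)\le Ce^{C\dist(x,y)}V(y).
\end{gather*}
In particular, an $r$-separated subset of $B(x,Rr)$ has at most $Ce^{CR}$ points. Hence $B(x,Rr)$ is covered by that many balls of radius $r$ centred in it.

\medskip
\noindent\textbf{(A2) Poincar\'e inequalities.} For $0<r\le4$,
\[
\int_{B(x,r)}|f-f_r(x)|^2\le Cr^2\int_{B(x,2r)}|\nabla f|^2 ;
\]
see \cite{Bus82,Raj12,HK00}. If $D\ge1$, then $\mu_1(M)\ge ce^{-CD}$; see \cite{LY80,BQ00}.

\medskip
\noindent\textbf{(A3) Gaussian bounds.} For $0<t\le1$, the Neumann heat kernel satisfies
\[
\frac{c\,e^{-C\dist(x,y)^2/t}}{|B(x,\sqrt t)|}\le p(x,y,t)\le\frac{C\,e^{-c\dist(x,y)^2/t}}{|B(x,\sqrt t)|} ;
\]
see \cite{LY86,JLZ16}.

\medskip
\noindent\textbf{(A4) Fisher information in one direction.} For every unit vector $e\in T_xM$ and every $t>0$,
\[
\int\langle\nabla_x\log p,e\rangle^2\,p\,dy\le\frac1{2t}+n-1 .
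\]
This is the reverse Poincar\'e inequality of \cite[Section 4.7]{BGL14}. Since the coefficient $\frac12$ matters, we recall the argument. Let $P_t$ be the Neumann heat semigroup and $\kappa=n-1$. By Bochner's formula and convexity, $e^{-2\kappa s}|\nabla P_sf|^2$ is a subsolution of the heat equation with nonpositive normal derivative. Thus $|\nabla P_sf|^2\le e^{2\kappa s}P_s|\nabla f|^2$, and
\[
P_t(f^2)-(P_tf)^2=2\int_0^tP_s|\nabla P_{t-s}f|^2\,ds\ge\frac{1-e^{-2\kappa t}}\kappa\,|\nabla P_tf|^2 .
\]
Fix $x$, $t$ and $e$, and take $f(y)=\langle\nabla_x\log p(x,y,t),e\rangle$. Then $P_t(f^2)(x)$ and $\langle\nabla P_tf(x),e\rangle$ both equal the integral to be estimated. That integral is therefore at most $\kappa/(1-e^{-2\kappa t})\le\frac1{2t}+\kappa$.

\medskip
\noindent\textbf{(A5) Normal coordinates.} For $z\in\pM$, let $\gamma_z(s)=\exp_z(-s\nu)$, and let $\tau(z)$ be the last time at which $d(\gamma_z(s))=s$. The map $(z,s)\mapsto\gamma_z(s)$, for $0\le s<\tau(z)$, parametrises $M$ up to a null set. In these coordinates the volume element is $\varphi(z,s)\,ds\,dA(z)$, with $\varphi(z,0)=1$. Since $\tr\II\ge0$, Riccati comparison \cite{HK78} gives
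\[
\partial_s\log\varphi\le(n-1)\tanh s\le n-1 .
\]
In particular, $e^{-(n-1)s}\varphi(z,s)$ is nonincreasing in $s$, and $|\cC_r|\le e^{n-1}r|\pM|$ for $r\le1$.

\end{document}
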